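\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\ip}{(\mathbb{I}-\mathbf{P})}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pt}{\partial}
\newcommand{\om}{\omega}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Div}{\operatorname{Div}}
\newcommand{\inn}[1]{\langle #1\rangle}
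\newcommand{\normmm}[1]{|\kern-0.25ex|\kern-0.25ex|#1|\kern-0.25ex|\kern-0.25ex|}

\begin{document}

\title{A Short Proof of Global Well-posedness for\\ Regular Lenard-Balescu Equations in a Periodic Box}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lenard-Balescu equation models collisions that are screened by the surrounding plasma. For regular potentials, Jung and Nguyen recently obtained global solutions near a Maxwellian in a periodic box. We give a short, self-contained proof of their theorem, in the same norms and under weaker assumptions on the potential. We write the collision operator as an average of one-dimensional Fokker-Planck operators, control the macroscopic part by comparing each Fourier mode at two times, and construct the solution by one contraction on the whole time axis. The rates of convergence to equilibrium follow as well.
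\end{abstract}

\tableofcontents

\section{Introduction}

When two particles of a plasma collide, the other particles respond and screen the interaction. The Lenard-Balescu equation \cite{Balescu,Lenard} takes this response into account. For a density $F(t,x,v)$, with $x\in\T^d=(\R/2\pi\mathbb Z)^d$, $v\in\R^d$ and $d\ge2$, it reads
\begin{equation}\label{LB}
\pt_tF+v\cdot\nabla_xF=\mathcal C(F),\qquad F|_{t=0}=F_0,
\end{equation}
where, with $F_*=F(t,x,v_*)$ and an interaction potential $V$,
\begin{align*}
\mathcal C(F)&=\nabla_v\cdot\int_{\R^d}B(v,v-v_*;\nabla_vF)\,(F_*\nabla_vF-F\nabla_{v_*}F_*)\dd v_*,\\
B(v,v-v_*;\nabla_vF)&=\int_{\R^d}(k\otimes k)\,|\widehat V(k)|^2\,\frac{\delta(k\cdot(v-v_*))}{|\varepsilon(k,k\cdot v;\nabla_vF)|^2}\dd k,\\
\varepsilon(k,k\cdot v;\nabla_vF)&=1+\widehat V(k)\int_{\R^d}\frac{k\cdot\nabla_vF(v_*)}{k\cdot(v-v_*)-i0}\dd v_*.
\end{align*}

Replacing the dispersion function $\varepsilon$ by $1$ gives the Landau equation, which Guo \cite{Guo} solved globally near a Maxwellian. For the Coulomb potential, $\varepsilon$ is not bounded away from zero, and Strain \cite{Strain} studied the resulting linearized problem. For regular potentials, Duerinckx and Winter \cite{DW} solved the spatially homogeneous nonlinear problem, and Jung and Nguyen \cite{JN} then treated \eqref{LB}. Theirs is the only proof we know in the inhomogeneous case. The purpose of this paper is to give a simpler one.

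\subsection{Main Results}

Let $\mu=\pi^{-d/2}e^{-|v|^2}$ and $A(v)=\int B(v,v-v_*;\nabla_v\mu)\mu_*\dd v_*$. Fix an integer $N\ge d+7$. For a multi-index $\gamma=(\alpha,\beta)$, put $\pt^\gamma=\pt_x^\alpha\pt_v^\beta$ and $w_\gamma=\inn v^{N-|\alpha|-2|\beta|}$. These are the weights of \cite{JN}. With $\|\cdot\|$ the norm of $L^2(\T^d\times\R^d)$, define
\begin{gather*}
\|g\|_D^2=\iint\big(\nabla_vg\cdot A\nabla_vg+\inn v^{-1}g^2\big)\dd v\dd x,\\
\|f\|_\cE^2=\sum_{|\gamma|\le N}\|w_\gamma\pt^\gamma f\|^2,\qquad
\|f\|_\cD^2=\sum_{|\gamma|\le N}\|w_\gamma\pt^\gamma f\|_D^2 .
\end{gather*}
A solution $F=\mu+\sqrt\mu f$ is called \emph{strong} if $f\in C([0,T];\cE)\cap L^2(0,T;\cD)$ for all finite $T$. We write $\mu+\sqrt\mu f_\infty$ for the global Maxwellian with the same total mass, momentum and energy as $F_0$.

\begin{theorem}[Global well-posedness]\label{thm1}
Let $d\ge2$ and $N\ge d+7$. Let $V\in L^1(\R^d)\cap\dot H^{1/2}(\R^d)$ be radially symmetric, with $\widehat V\ge0$ and $V\not\equiv0$. There are $\delta_0,C>0$, depending only on $d,N,V$, with the following property. If $F_0=\mu+\sqrt\mu f_0\ge0$ and $\|f_0\|_\cE\le\delta_0$, then \eqref{LB} has a unique global strong solution $F=\mu+\sqrt\mu f$. This solution is nonnegative, and
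\begin{equation}\label{mainbound}
\sup_{t\ge0}\|f(t)\|_\cE+\Big(\int_0^\infty\|f(t)-f_\infty\|_\cD^2\dd t\Big)^{1/2}\le C\|f_0\|_\cE .
\end{equation}
\end{theorem}

The same estimates give the rate at which the solution relaxes.

\begin{theorem}[Decay rates]\label{thm2}
In Theorem \ref{thm1}, suppose that $f_\infty=0$. The following bounds hold if $\|f_0\|_\cE$ is small enough, depending also on $l$ or on $(\theta,K)$.
\begin{enumerate}
\item For $l>0$ and $0<\delta<1$,
\[\|f(t)\|^2\lesssim\inn t^{-\delta l}\iint\inn v^l|f_0|^2\dd v\dd x .\]
\item For $0<\theta<2$ and $K>0$, or for $\theta=2$ and $0<K<1$,
\[\|f(t)\|^2\lesssim\exp\Big(-\frac KC\,t^{\frac\theta{\theta+1}}\Big)\iint e^{K\inn v^\theta}|f_0|^2\dd v\dd x .\]
\end{enumerate}
\end{theorem}

The case $N=d+7$ contains Theorems 1 and 2 of \cite{JN}. Indeed, $\|f\|_\cE^2$ is equivalent to the energy $e_N[f]$ of that paper, and $\|f\|^2_\cD$ dominates its dissipation $d_N[f]$ by Leibniz's rule and Lemma \ref{lem-sphere} below. The proof in \cite[Section 5]{JN} takes the conserved moments of $f_0$ to vanish, that is, $f_\infty=0$. This is necessary for $f$ itself to decay or to have finite total dissipation. Radial symmetry and $V\not\equiv0$ are also used there, in the lower bound on $A$ taken from \cite{DW}. We do not need the further assumptions $V\in\dot H^2$ and $xV\in L^2$.

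Three points account for the simplification.

\subsubsection*{One-dimensional Structure of the Collision Operator}

In polar coordinates $k=r\om$, the operator $\mathcal C$ is an average of Fokker-Planck operators in the directions $\om$, with coefficients that depend on $v$ only through $u=\om\cdot v$; see \eqref{plane}. Expressing $\varepsilon$ through hyperplane integrals is classical \cite{Penrose}, and is the basis of the numerical method in \cite{CGMT}. The splitting $\R^d=\R\om\oplus\om^\perp$ is also used for the critical terms in \cite{DW,JN}. We use it for the whole operator and always integrate in $\om$ last. The singularity $|v-v_*|^{-1}$ then never appears, and $d=2$ is no longer a special case. The nonlinear estimates reduce to the algebra property of Sobolev spaces on $\T^d\times\R$ and one product lemma.

\subsubsection*{Macroscopic Part}

In time $1/|k|$, free transport multiplies the $k$-th spatial Fourier mode by $e^{-iv\cdot k/|k|}$. No nonzero polynomial remains a polynomial after this multiplication. Hence the microscopic part at two times controls the macroscopic part. This observation replaces the Burnett functions, elliptic problems and moment computations of \cite[Section 4]{JN}. Coercivity integrated over a time interval goes back to \cite{Guo}, and Duhamel's formula along free transport is used for a related purpose in \cite{DHHM}.

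\subsubsection*{Contraction}

The dispersion function costs one velocity derivative, and the dissipation supplies one. The nonlinearity is therefore Lipschitz from the solution space to the source space of the linearized equation, provided that sources are measured in the dual of the dissipation norm, as is done for the Landau equation in \cite{CM}. One contraction then gives existence, uniqueness and \eqref{mainbound}. No local theory or continuation argument is required.

\medskip
The norm $\|\cdot\|_D$, the use of compactness for coercivity, and the induction on velocity derivatives follow \cite{Guo}. No lemma of \cite{DW,Guo,JN} is assumed. We use only textbook facts on Sobolev spaces and the Fourier transform, and Lions' theorem on linear parabolic equations.

\subsection{Notations}

Single bars $|\cdot|_{L^2}$, $|\cdot|_D$ denote norms in $v$, and double bars include the $L^2$ norm in $x$. We write $D$ for either of the corresponding Hilbert spaces, $D'$ for its dual, and $\inn{\cdot,\cdot}$ for the $L^2$ pairing. Also, $\inn v=(1+|v|^2)^{1/2}$ and $\Sp=\Sp^{d-1}$. Constants may depend on $d,N,V$, on the weight in use and, in Theorem \ref{thm2}, on $\delta$. They do not depend on time. Let $\P$ be the $L^2_v$-orthogonal projection onto
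\[\mathcal K=\operatorname{span}\{1,v_1,\dots,v_d,|v|^2\}\sqrt\mu .\]
It extends to $D$ and $D'$. The conserved moments are recorded by $\Pi f=\int_{\T^d}\P f\dd x$.

\subsection{Organization of the Paper}

Section \ref{sec-pre} rewrites the collision operator and studies its linearization. Section \ref{sec-non} proves the Lipschitz estimate, and Section \ref{sec-lin} solves the linearized equation. The two theorems are proved in Sections \ref{sec-thm1} and \ref{sec-thm2}.

\section{Preliminaries}\label{sec-pre}

\subsection{Operators}

For $\om\in\Sp$, write $u=\om\cdot v$ and $\pt_\om=\om\cdot\nabla_v$. Functions of $(\om,u)$ are thereby also functions of $(\om,v)$. The Radon transform
\[RG(\om,u)=\int_{\om^\perp}G(u\om+\eta)\dd\eta=\int_{\om^\perp}G(v+\eta)\dd\eta\]
commutes with derivatives and with multiplication by functions of $u$. By Cauchy-Schwarz on $\om^\perp$,
\begin{equation}\label{radon}
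|RG(\om,\cdot)|_{L^2(\R)}\lesssim|\inn v^dG|_{L^2}\qquad\text{uniformly in }\om.
\end{equation}
Let $H\phi(u)=\int\frac{\phi(s)}{u-s-i0}\dd s=\operatorname{p.v.}\!\int\frac{\phi(s)}{u-s}\dd s+i\pi\phi(u)$. This is a bounded Fourier multiplier. Set
\[Z_F=H\pt_uRF,\qquad\Phi(z)=\int_0^\infty\frac{r^d\,\widehat V(r)^2}{|1+\widehat V(r)z|^2}\dd r .\]
For $k=r\om$ we have $\varepsilon=1+\widehat V(r)Z_F(\om,u)$ and $\delta(k\cdot(v-v_*))=r^{-1}\delta(\om\cdot(v-v_*))$. Integrating first in $r$ and $v_*$ gives
\begin{equation}\label{plane}
\mathcal C(F)=\int_\Sp\pt_\om\Big[\Phi(Z_F)\big(RF\,\pt_\om F-F\,R\pt_\om F\big)\Big]\dd\om .
\end{equation}
The square bracket has zero Radon transform. Since $\pt_\om$ maps $1,v_j,|v|^2$ to functions of $(\om,u)$, the operator $\mathcal C$ conserves mass, momentum and energy. The bracket vanishes when $F$ is a Maxwellian, because $\pt_\om F/F$ is then a function of $(\om,u)$.

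Our assumptions imply that $\widehat V\ge0$ is bounded and $0<\int_0^\infty r^d\widehat V^2\dd r<\infty$. So $\Phi$ is positive and smooth, as a function of two real variables, on
\[\Omega=\mathbb C\setminus(-\infty,-1/\sup\widehat V].\]
Let $\mu_1=R\mu=\pi^{-1/2}e^{-u^2}$. The function $Z_\mu=H\mu_1'$ lies in every $H^j(\R)$, so it tends to $0$ at infinity. Its imaginary part $\pi\mu_1'$ vanishes only at $u=0$, where $Z_\mu=2$. Thus $Z_\mu(\R)\cup\{0\}$ is a compact subset of $\Omega$; this is Penrose's argument \cite{Penrose}. Fix $\epsilon_0>0$ such that the closed $\epsilon_0$-neighbourhood of this set lies in $\Omega$. On that neighbourhood, $\Phi\approx1$ and each derivative of $\Phi$ is bounded.

\subsection{Perturbations}

Let $F=\mu+\sqrt\mu f$. Put $X=\pt_\om+u$ and $\Div J=\int_\Sp(\pt_\om-u)J\dd\om$, so that $\inn{\Div J,\phi}=-\int_\Sp\inn{J,X\phi}\dd\om$. We need three quantities that are linear in $f$,
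\[\rho_f=R(\sqrt\mu f),\qquad\cT f=R(\sqrt\mu\,Xf),\qquad z_f=H\pt_u\rho_f,\]
and, when $\sup|z_f|\le\epsilon_0$, the coefficients
\begin{gather*}
m=\Phi(Z_\mu),\qquad\nu=m\mu_1,\qquad n_f=\Phi(Z_\mu+z_f)-m,\\
a_f=n_f\mu_1+(m+n_f)\rho_f,\qquad b_f=(m+n_f)\cT f .
\end{gather*}
Here $m(u)\approx1$ has bounded derivatives, $\nu(u)$ is a positive Schwartz function, and $A=\int_\Sp\nu\,\om\otimes\om\dd\om$.

The bracket in \eqref{plane} does not change if we replace $\pt_\om F$ in both places by $(\pt_\om+2u)F=\sqrt\mu\,Xf$. Hence \eqref{LB} becomes
\begin{equation}\label{pert}
\pt_tf+v\cdot\nabla_xf=\Div\big((\nu+a_f)Xf-b_f(\sqrt\mu+f)\big)=Lf+\cN(f),
\end{equation}
where $\cN(f)=\cN_f[f]$ and
\begin{equation}\label{LN}
Lg=\Div\big(\nu Xg-m\sqrt\mu\,\cT g\big),\qquad
\cN_f[g]=\Div\big(a_fXg-b_fg-n_f\sqrt\mu\,\cT g\big).
\end{equation}

\subsection{Energy Norms}

All the information we need on large velocities is in the following lemma. For the Landau matrix, the second estimate in (ii) is classical \cite{DL}. Let $P_v$ and $P_v^\perp$ be the orthogonal projections onto $\R v$ and $v^\perp$.

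\begin{lemma}[Spherical averages]\label{lem-sphere}
Let $\phi:\R\to\R$ be continuous.
\begin{enumerate}
\item[(i)] If $|\phi|\lesssim\inn u^{-2}$, then $|v|\int_\Sp\phi(\om\cdot v)\dd\om\to|\Sp^{d-2}|\int_\R\phi$ as $|v|\to\infty$.
\item[(ii)] If $0<\phi\lesssim\inn u^{-4}$, then for all $v,e\in\R^d$,
\[\int_\Sp\phi(\om\cdot v)\dd\om\approx\inn v^{-1},\qquad
\int_\Sp\phi(\om\cdot v)(\om\cdot e)^2\dd\om\approx\inn v^{-3}|P_ve|^2+\inn v^{-1}|P_v^\perp e|^2 .\]
\end{enumerate}
\end{lemma}

\begin{proof}
The integral in (i) equals $|\Sp^{d-2}|\int_{-1}^1\phi(|v|s)(1-s^2)^{(d-3)/2}\dd s$. The region $|s|\ge\frac12$ contributes $O(|v|^{-2})$. On the rest, substitute $u=|v|s$ and use dominated convergence.

For (ii), the matrix $\int_\Sp\phi\,\om\otimes\om\dd\om$ is continuous in $v$ and positive definite. It commutes with the orthogonal maps fixing $v$, so it has the form $\lambda_1P_v+\lambda_2P_v^\perp$. Now apply (i) to $|v|^2\lambda_1=\int_\Sp u^2\phi\dd\om$ and to $\lambda_1+(d-1)\lambda_2=\int_\Sp\phi\dd\om$.
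\end{proof}

Call a smooth weight $w(v)>0$ \emph{admissible} if $\nabla w=\kappa(v)\,v\,w$ for a bounded scalar function $\kappa$ with $\limsup_{|v|\to\infty}|\kappa|<1$. Then $w^{\pm1}\sqrt\mu\lesssim e^{-c|v|^2}$. All real powers of $\inn v$ are admissible, and so is $e^{K\inn v^\theta/2}$ for $(\theta,K)$ as in Theorem \ref{thm2}.

Let $w$ be admissible. Apply Lemma \ref{lem-sphere}(ii) to $\nu$ and to $\inn u^{-4}$. Since $\nabla(wg)=w(\nabla g+\kappa vg)$ and $v\cdot Av\lesssim\inn v^{-1}$, we obtain
\begin{equation}\label{Dnorm}
|wg|_D^2\approx\int_\Sp\int_{\R^d}\inn u^{-4}w^2\big(|\pt_\om g|^2+g^2\big)\dd v\dd\om\gtrsim\int_{\R^d}\inn v^{-3}w^2\big(|\nabla g|^2+g^2\big)\dd v .
\end{equation}
In particular, if $w$ is a power of $\inn v$, translations of length at most one are uniformly bounded for the norms $|w\,\cdot|_D$ and, by duality, $|w\,\cdot|_{D'}$. Cutting off and mollifying shows that $C_c^\infty$ is dense in $D$. Finally, $|X(w\phi)|\lesssim\inn uw(|\pt_\om\phi|+|\phi|)$, so \eqref{Dnorm} and duality give
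\begin{equation}\label{div}
|w\Div J|_{D'}+\Big|w\int_\Sp J\dd\om\Big|_{D'}\lesssim|\inn u^3wJ|_{L^2(\Sp\times\R^d)} .
\end{equation}

Besides $\cE$ and $\cD$, we use a weak norm and a norm for sources:
\[\|f\|_\cW^2=\sum_{|\gamma|\le N}\|\inn v^{-1/2}w_\gamma\pt^\gamma f\|^2,\qquad
\|S\|_\cS^2=\sum_{|\gamma|\le N}\|w_\gamma\pt^\gamma S\|_{D'}^2 .\]
Note that $\|f\|_\cW\le\min(\|f\|_\cE,\|f\|_\cD)$.

\subsection{Weighted Coercivity Estimates}

\begin{lemma}[Properties of $L$]\label{lem-L}
For every admissible weight $w$ there are $c,C>0$ such that
\begin{equation}\label{garding}
|wLg|_{D'}\le C|wg|_D,\qquad-\inn{Lg,w^2g}\ge c|wg|_D^2-C|\sqrt\mu\,g|_{L^2}^2 .
\end{equation}
Moreover, $L\P=\P L=0$ and
\begin{equation}\label{coer}
-\inn{Lg,g}\gtrsim|\ip g|_D^2 .
\end{equation}
If $w$ is a power of $\inn v$, then
\begin{equation}\label{comm}
|w[\pt_v^\beta,L]g|_{D'}\lesssim\sum_{\beta'<\beta}|w\pt_v^{\beta'}g|_D .
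\end{equation}
\end{lemma}

\begin{proof}
We first show that the maps $h\mapsto\cT(w^{\pm1}h)$ are compact from $D$ to $L^2(\Sp\times\R)$. We have $\cT(w^{\pm1}h)=\om\cdot RG$, where $G=\sqrt\mu(\nabla+v)(w^{\pm1}h)$ satisfies $|\inn v^dG|_{L^2}\lesssim|h|_D$. The Fourier transform of $RG(\om,\cdot)$ is $r\mapsto\widehat G(r\om)$. Hence, for every $\Lambda>0$,
\[|RG|_{L^2(\Sp\times\R)}^2=C\int_{\R^d}\frac{|\widehat G(\xi)|^2}{|\xi|^{d-1}}\dd\xi\lesssim\int_{|\xi|\le\Lambda}\frac{|\widehat G(\xi)|^2}{|\xi|^{d-1}}\dd\xi+\Lambda^{1-d}|h|_D^2 .\]
If $h_n\rightharpoonup0$ in $D$, then $\widehat G_n\to0$ pointwise and boundedly, so the last integral tends to zero. Since $d\ge2$, compactness follows. A bounded sequence in $D$ with $\sqrt\mu\,h_n/w\to0$ in $L^2$ converges weakly to zero. Arguing by contradiction, we deduce that for every $\eta>0$,
\begin{equation}\label{ehrling}
|\cT(w^{\pm1}h)|_{L^2(\Sp\times\R)}\le\eta|h|_D+C_\eta|\sqrt\mu\,h/w|_{L^2}.
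\end{equation}

\emph{Proof of \eqref{garding}.} Let $h=wg$. By \eqref{LN},
\begin{equation}\label{form}
-\inn{Lg,w\phi}=\iint\nu\,(Xh-\kappa uh)(X\phi+\kappa u\phi)\dd v\dd\om-\iint m\,\cT(h/w)\,\cT(w\phi)\dd u\dd\om .
\end{equation}
This is $O(|h|_D|\phi|_D)$ by \eqref{Dnorm} and \eqref{ehrling}. For $\phi=h$, an integration by parts turns the first term into
\[\int\big(\nabla h\cdot A\nabla h+Qh^2\big)\dd v,\qquad Q=(1-\kappa^2)\int_\Sp u^2\nu\dd\om-\int_\Sp(u\nu)'\dd\om .\]
Since $\int_\R(u\nu)'=0$, Lemma \ref{lem-sphere}(i) shows that $Q\gtrsim\inn v^{-1}$ outside a ball. The first term is thus at least $c|h|_D^2-C|\sqrt\mu\,g|_{L^2}^2$. The second is absorbed by \eqref{ehrling}.

\emph{Proof of \eqref{coer}.} For $w=1$ the form \eqref{form} is symmetric. It is nonnegative, because $|\cT g|^2\le\mu_1R(|Xg|^2)$ by Cauchy-Schwarz on each hyperplane. Write $g=\sqrt\mu\,\varphi$, so that $Xg=\sqrt\mu\,\pt_\om\varphi$. By the equality case, $\inn{Lg,g}=0$ if and only if, for almost every $\om$, the function $\pt_\om\varphi$ depends only on $u$. This holds for $g\in\mathcal K$, whence $L\P=\P L=0$. Conversely, it implies that $(\nabla^2\varphi)\om$ is parallel to $\om$ for all $\om$, so $\nabla^2\varphi=\lambda\mathbb I$ for some distribution $\lambda$. Choosing $i\ne j$ gives $\pt_j\lambda=\pt_i(\pt_i\pt_j\varphi)=0$. So $\lambda$ is constant and $g\in\mathcal K$.

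If \eqref{coer} failed, there would be $g_n\rightharpoonup g$ in $D$ with $|g_n|_D=1$, $\P g_n=0$ and $\inn{Lg_n,g_n}\to0$. By weak lower semicontinuity $g\in\mathcal K$, and so $g=0$. Rellich's theorem then gives $\sqrt\mu\,g_n\to0$ in $L^2$, contradicting \eqref{garding}.

\emph{Proof of \eqref{comm}.} By \eqref{LN}, $L$ is a finite sum of operators of the forms
\[g\mapsto\int_\Sp\pt_\om^i\big(\psi_0\,\pt_\om^jg\big)\dd\om,\qquad g\mapsto\int_\Sp\pt_\om^i\big(\psi_1R(\psi_2\,\pt_\om^jg)\big)\dd\om,\qquad i,j\in\{0,1\},\]
where $\psi_0$ is a Schwartz function of $u$ and $\psi_1,\psi_2$ are Schwartz functions of $v$, uniformly in $\om$. By \eqref{radon} and \eqref{Dnorm}, every such operator is bounded from $|w\,\cdot|_D$ to $|w\,\cdot|_{D'}$. Its commutator with $\pt_{v_l}$ only differentiates the $\psi$'s, and so is a sum of operators of the same forms. Leibniz's rule gives \eqref{comm}.
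\end{proof}

Together with the conservation laws for $\mathcal C$, the identity $\P L=0$ shows that $\P\cN(f)=0$.

\section{Nonlinear Collision Operator}\label{sec-non}

This section is devoted to the following Lipschitz estimate.

\begin{proposition}\label{prop-N}
Let $f,g\in\cD$ satisfy $|z_f|,|z_g|\le\epsilon_0$ everywhere, which is the case if $\|f\|_\cW$ and $\|g\|_\cW$ are small. Then
\[\|\cN(f)-\cN(g)\|_\cS\lesssim\big(\|f\|_\cW+\|g\|_\cW\big)\|f-g\|_\cD+\big(\|f\|_\cD+\|g\|_\cD\big)\|f-g\|_\cW,\]
with a constant that is uniform for $f,g$ in bounded subsets of $\cW$.
\end{proposition}

For a coefficient $c(\om,x,u)$, let $[c]_j=\sup_\om\|c(\om,\cdot,\cdot)\|_{H^j(\T^d\times\R)}$. We say that $c$ has \emph{size} $(p,q)$ if $[c]_{N-1}\lesssim p$ and $[c]_N\lesssim q$. By \eqref{radon}, \eqref{Dnorm}, the boundedness of $H$ and the decay of $\sqrt\mu$,
\begin{equation}\label{linsize}
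\inn u^6\rho_f,\quad\inn u^6\cT f\quad\text{and}\quad z_f\quad\text{have size }(\|f\|_\cW,\|f\|_\cD).
\end{equation}
Indeed, each contains at most one velocity derivative of $f$, and $\cD$ controls $\nabla_v\pt^\gamma f$, with a polynomial weight, for all $|\gamma|\le N$.

Since $N-1>\frac N2+\frac{d+1}2$, the norm $[c]_{N-1}$ bounds all derivatives of $c$ of order at most $N/2$ in $L^\infty$. In particular $\sup|z_f|\lesssim\|f\|_\cW$. When a product is differentiated at most $N$ times, we may therefore put the factor of highest order in $L^2$ and all the others in $L^\infty$. This shows that
\begin{equation}\label{algebra}
\text{if $c$ and $c'$ have sizes $(p,q)$ and $(p',q')$, then $cc'$ has size $(pp',\,pq'+qp')$.}
\end{equation}

\subsection{A Product Estimate}

\begin{lemma}\label{lem-prod}
If $\inn u^6c$ has size $(p,q)$, then
\[\|\Div(c\,Xg)\|_\cS+\|\Div(c\,g)\|_\cS\lesssim p\|g\|_\cD+q\|g\|_\cW .\]
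\end{lemma}

\begin{proof}
We have $\pt_{v_j}\Div J=\Div\pt_{v_j}J-\int_\Sp\om_jJ\dd\om$. By \eqref{div} and Leibniz's rule, it is enough to bound $c_1h$ in $L^2(\Sp\times\T^d\times\R^d)$, where
\[c_1=\inn u^6\pt^{\gamma_1}c,\qquad h=\inn u^{-2}w_\gamma\,\pt_\om^i\pt^{\gamma_2}g,\qquad i\in\{0,1\},\quad\gamma_1+\gamma_2\le\gamma,\quad|\gamma|\le N.\]
Note that $\pt_{v_j}c=\om_j\pt_uc$ and that $w_\gamma\le\inn v^{-|\gamma_1|}w_{\gamma_2}$. Let $s=\lfloor d/2\rfloor+1$.

Suppose that $|\gamma_1|\le s+3$. Then $|\gamma_1|+s+1\le d+6\le N-1$, so $|c_1|\lesssim p$ by Sobolev embedding. Also $\|h\|_{L^2_{\om,x,v}}\lesssim\|g\|_\cD$ by \eqref{Dnorm}.

Suppose that $|\gamma_1|\ge s+4$. For fixed $\om$, Sobolev embedding in $x$ and in $u$ gives
\[\|c_1h\|\le\|c_1\|_{L^2_{x,u}}\,\sup_{x,u}|h(x,u\om+\cdot)|_{L^2(\om^\perp)}\lesssim q\sum_{|\alpha'|\le s,\ j\le1}\|\pt_x^{\alpha'}\pt_\om^jh\| .\]
The last sum is bounded by terms $\|\inn u^{-2}w_\gamma\pt^{\gamma'}g\|$, where $\gamma'$ exceeds $\gamma_2$ by at most $s$ derivatives in $x$ and two in $v$. Thus $|\gamma'|\le N$ and $w_\gamma\le\inn v^{-s-4}w_{\gamma_2}\le w_{\gamma'}$. Square and integrate in $\om$. Since $\int_\Sp\inn u^{-4}\dd\om\approx\inn v^{-1}$, we get $\|c_1h\|_{L^2_{\om,x,v}}\lesssim q\|g\|_\cW$.
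\end{proof}

\subsection{Proof of Proposition \ref{prop-N}}

Set
\[p=\|f\|_\cW+\|g\|_\cW\lesssim1,\quad q=\|f\|_\cD+\|g\|_\cD,\quad p'=\|f-g\|_\cW,\quad q'=\|f-g\|_\cD+qp' .\]
We must obtain the bound $pq'+qp'$. Write
\[n_f-n_g=\int_0^1\nabla\Phi(Z_\tau)\cdot z_{f-g}\dd\tau,\qquad Z_\tau=Z_\mu+\tau z_f+(1-\tau)z_g .\]
The function $Z_\tau$ has size $(1,1+q)$ and stays within $\epsilon_0$ of $Z_\mu$, where the derivatives of $\Phi$ are bounded. Apply the chain rule and again put the factor of highest order in $L^2$. This gives
\[[n_f-n_g]_j\lesssim[z_{f-g}]_j+\sup_\tau[Z_\tau]_j\,[z_{f-g}]_{N-1},\qquad j=N-1,\,N .\]
So $n_f-n_g$ has size $(p',q')$. Comparing with $n_0=0$ shows in the same way that $n_f$ and $n_g$ have size $(p,q)$. Multiplication by $m$ or by $\inn u^6\mu_1$ preserves sizes. With $c_f=n_f\cT f$, it follows from \eqref{linsize} and \eqref{algebra} that
\begin{itemize}
\item $\inn u^6a_f$ and $\inn u^6b_f$ have size $(p,q)$;
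\item $\inn u^6(a_f-a_g)$ and $\inn u^6(b_f-b_g)$ have size $(p',q')$;
\item $\inn u^6(c_f-c_g)$ has size $(pp',pq'+qp')$.
\end{itemize}
By Lemma \ref{lem-prod}, each of the five terms in
\[\cN(f)-\cN(g)=\Div\Big(a_fX(f-g)-b_f(f-g)+(a_f-a_g)Xg-(b_f-b_g)g-(c_f-c_g)\sqrt\mu\Big)\]
is $O(pq'+qp')$ in $\cS$. This proves the proposition. \qed

\medskip
Taking $g=0$ in this proof also gives, for small $\|f\|_\cW$, the pointwise bound
\begin{equation}\label{sup}
|n_f|+\inn u^6\big(|a_f|+|b_f|+|\pt_ua_f|+|\pt_ub_f|\big)\lesssim\|f\|_\cW .
\end{equation}

\section{Energy Estimates}\label{sec-lin}

\subsection{Projection Estimates}

The first estimate concerns free transport alone.

\begin{proposition}\label{prop-macro}
Let $I$ be a compact interval of length at least $2$. Suppose that $f\in C(I;L^2)\cap L^2(I;D)$ satisfies $\pt_tf+v\cdot\nabla_xf=G\in L^2(I;D')$ and $\Pi f=0$. Then, with a constant independent of $I$,
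\[\int_I\|f\|_D^2\dd t\lesssim\int_I\big(\|\ip f\|_D^2+\|G\|_{D'}^2\big)\dd t .\]
\end{proposition}

\begin{proof}
Let $|\cdot|_\flat$ be the norm of $H^{-1}(\{|v|<1\})$. It is dominated by both $|\cdot|_D$ and $|\cdot|_{D'}$. For $\sigma\in\Sp$ and $\phi,\psi$ in the complexification of $\mathcal K$, we have
\begin{equation}\label{transversal}
|\phi|_D+|\psi|_D\lesssim|e^{i\sigma\cdot v}\psi-\phi|_\flat .
\end{equation}
Indeed, $e^{i\sigma\cdot v}$ is not a rational function, so the right side vanishes only for $\phi=\psi=0$. The bound follows because $\mathcal K$ is finite-dimensional and $\Sp$ is compact.

Let $f_k,G_k$ be the Fourier coefficients in $x$. By assumption, $\P f_k=0$ for $k=0$. For $k\ne0$, put $\tau=1/|k|\le1$ and $\sigma=\tau k$. Duhamel's formula reads
\[e^{i\sigma\cdot v}f_k(t+\tau)-f_k(t)=\int_0^\tau e^{isk\cdot v}G_k(t+s)\dd s .\]
Since $|sk|\le1$, multiplication by $e^{isk\cdot v}$ is uniformly bounded for $|\cdot|_\flat$. So \eqref{transversal} gives
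\[|\P f_k(t)|_D+|\P f_k(t+\tau)|_D\lesssim|\ip f_k(t)|_D+|\ip f_k(t+\tau)|_D+\int_0^\tau|G_k(t+s)|_{D'}\dd s .\]
Square this and integrate over those $t$ for which $t$ and $t+\tau$ both lie in $I$. Together, these points $t$ and $t+\tau$ cover $I$, because $|I|\ge2\tau$. Summing over $k$ finishes the proof.
\end{proof}

\subsection{\texorpdfstring{$L^2$}{L2} Estimates}

We use the following theorem of J.-L.~Lions; see \cite[Theorem 10.9]{Brezis} and \cite{LM}. Let $\mathsf V\subset\mathsf H\subset\mathsf V'$ be a Hilbert triple. Let $\mathsf A(t):\mathsf V\to\mathsf V'$ be weakly measurable and uniformly bounded, with $\inn{\mathsf Ag,g}\ge c\|g\|_{\mathsf V}^2-C\|g\|_{\mathsf H}^2$. Then, for data in $\mathsf H$ and $S\in L^2(0,T;\mathsf V')$, the equation $g'+\mathsf Ag=S$ has a solution in $L^2(0,T;\mathsf V)\cap H^1(0,T;\mathsf V')$. Every element of this space is continuous in $\mathsf H$ and satisfies $\frac{\mathrm d}{\mathrm dt}\|g\|_{\mathsf H}^2=2\inn{g',g}$. The adaptation to kinetic equations is standard (compare \cite{Degond}), and we include it for completeness.

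\begin{lemma}\label{lem-L2}
Let $w$ be admissible. Let $\cL(t)$ be weakly measurable linear operators that satisfy the two bounds \eqref{garding} with double bars, uniformly in $t$. If $wf_0\in L^2$ and $wS\in L^2(0,T;D')$ with $T<\infty$, then
\begin{equation}\label{linear}
\pt_tf+v\cdot\nabla_xf=\cL f+S,\qquad f(0)=f_0,
\end{equation}
has a unique solution with $wf\in L^2(0,T;L^2\cap D)$. It satisfies $wf\in C([0,T];L^2)$ and
\begin{equation}\label{identity}
\frac12\frac{\mathrm d}{\mathrm dt}\|wf\|^2=\inn{\cL f+S,w^2f} .
\end{equation}
Consequently, with a constant independent of $T$,
\begin{equation}\label{weighted}
\sup_{[0,T]}\|wf\|^2+\int_0^T\|wf\|_D^2\dd t\lesssim\|wf_0\|^2+\int_0^T\big(\|wS\|_{D'}^2+\|\sqrt\mu f\|^2\big)\dd t .
\end{equation}
\end{lemma}

\begin{proof}
We work with $g=wf$, $\mathsf H=L^2$ and $\mathsf V=L^2\cap D$. Fix $\chi\in C_c^\infty(\R^d)$ equal to $1$ near $0$. Let $\chi_n$ be the operator that multiplies by $\chi(v/n)$ and keeps the Fourier modes $|k|\le n$. It commutes with $v\cdot\nabla_x$ and tends strongly to the identity on $L^2$ and on $D$.

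Replace $v\cdot\nabla_x$ by the bounded skew-adjoint operator $\chi_nv\cdot\nabla_x$. Lions' theorem gives solutions, and by Gronwall's inequality they are bounded in $L^2(0,T;\mathsf V)$ uniformly in $n$. A weak limit solves \eqref{linear}.

Now let $g\in L^2(0,T;\mathsf V)$ correspond to any solution, and put $G=w(\cL f+S)\in L^2(0,T;D')$. Then $\chi_ng\in H^1(0,T;\mathsf V')$ and $\frac{\mathrm d}{\mathrm dt}\|\chi_ng\|^2=2\inn{G,\chi_n^2g}$. The same identity for $\chi_n-\chi_{n'}$ shows that $\chi_ng$ is Cauchy in $C([0,T];L^2)$. In the limit we obtain continuity and \eqref{identity}. Uniqueness and \eqref{weighted} follow from \eqref{identity} and \eqref{garding}.
\end{proof}

Now take $\cL=L$ and $w=1$, and suppose that $\Pi f_0=0$ and $\Pi S=0$. Then $\Pi f=0$ for all time, since $\P L=0$. Apply Proposition \ref{prop-macro} with $G=L\ip f+S$, and combine it with \eqref{identity}, \eqref{coer} and Young's inequality. We obtain
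\begin{equation}\label{basic}
\|f(t_2)\|^2+c\int_{t_1}^{t_2}\|f\|_D^2\dd t\le\|f(t_1)\|^2+C\int_{t_1}^{t_2}\|S\|_{D'}^2\dd t\qquad\text{whenever }t_2-t_1\ge2 .
\end{equation}

\subsection{Higher Derivatives}

For a time interval $I$, put $\normmm f_I=\sup_I\|f\|_\cE+\|f\|_{L^2(I;\cD)}$. We omit the subscript when $I=[0,\infty)$.

\begin{proposition}\label{prop-lin}
Let $f_0\in\cE$ and $S\in L^2(0,\infty;\cS)$, with $\Pi f_0=0$ and $\Pi S=0$. Then the solution of \eqref{linear} with $\cL=L$ belongs to $C([0,\infty);\cE)$, and
\[\normmm f\lesssim M:=\|f_0\|_\cE+\|S\|_{L^2(0,\infty;\cS)} .\]
\end{proposition}

\begin{proof}
We show by induction on $|\beta|$ that, for $\gamma=(\alpha,\beta)$ with $|\gamma|\le N$, the function $w_\gamma\pt^\gamma f$ is continuous in $L^2$ and has norm $O(M)$ in $L^\infty_tL^2\cap L^2_tD$.

Let $\beta=0$, so that $w_\gamma\ge1$. The equation commutes with $\pt_x^\alpha$ and with Fourier truncation in $x$. Hence $\pt_x^\alpha f$ is the solution with data $\pt_x^\alpha f_0$ and source $\pt_x^\alpha S$. By \eqref{basic}, its norm in $L^2_tD$ is $O(M)$. This controls the last term of \eqref{weighted}, and \eqref{weighted} with $w=w_\gamma$ gives the claim.

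Let $\beta\ne0$. Then $\pt^\gamma f$ solves the same equation with source
\[S_\gamma=\pt^\gamma S+[\pt_v^\beta,L]\pt_x^\alpha f-\sum_j\beta_j\,\pt^{\gamma_j}f,\qquad\gamma_j=(\alpha+e_j,\beta-e_j).\]
Since $w_{\gamma_j}=\inn vw_\gamma$, we have
\[\|w_\gamma\pt^{\gamma_j}f\|_{D'}\le\|\inn v^{1/2}w_\gamma\pt^{\gamma_j}f\|\le\|w_{\gamma_j}\pt^{\gamma_j}f\|_D .\]
By this, \eqref{comm} and the induction hypothesis, $w_\gamma S_\gamma$ is $O(M)$ in $L^2_tD'$. Write $\pt^\gamma=\pt_{v_j}\pt^{\gamma'}$ for some $j$. Then $\|\sqrt\mu\,\pt^\gamma f\|\lesssim\|w_{\gamma'}\pt^{\gamma'}f\|_D$ by \eqref{Dnorm}, and this is $O(M)$ in $L^2_t$. So Lemma \ref{lem-L2} with $w=w_\gamma$ gives the claim, once we know that $\pt^\gamma f$ lies in the class of that lemma.

To see that it does, let $\tau_h$ be translation by $he_j$ in $v$, and let $\Delta_h=(\tau_h-1)/h$ with $0<h\le1$. The function $\Delta_h\pt^{\gamma'}f$ lies in the class by induction, and its source is
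\[\int_0^1\tau_{sh}\Big(\pt_{v_j}S_{\gamma'}+[\pt_{v_j},L]\,\tau_{(1-s)h}\pt^{\gamma'}f\Big)\dd s-\tau_h\pt^{\gamma_j}f .\]
Up to translations, these are the terms just estimated. So \eqref{weighted} bounds $\Delta_h\pt^{\gamma'}f$ uniformly in $h$, and we let $h\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec-thm1}

\subsection*{Step 1) Existence.}

The density, mean velocity and temperature of $\mu+\sqrt\mu f_\infty$ differ from those of $\mu$ by $O(\|f_0\|)$. For small data, $f_\infty$ depends smoothly on these parameters as a Schwartz function of $v$. Hence
\[\|f_\infty\|_\cE+\|f_\infty\|_\cD\lesssim\|f_0\|_\cE,\qquad\Pi(f_0-f_\infty)=0,\qquad Lf_\infty+\cN(f_\infty)=0,\]
the last because $\mathcal C$ vanishes on Maxwellians.

Let $\varrho$ be small, and suppose that $\|f_0\|_\cE$, $\normmm g_I$ and $\normmm{\tilde g}_I$ are at most $\varrho$. We apply Proposition \ref{prop-N}. We bound $\|g-\tilde g\|_\cW$ by the $\cD$ norm where it multiplies $\|f_\infty\|_\cD$, and by the $\cE$ norm elsewhere. This gives
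\[\|\cN(f_\infty+g)-\cN(f_\infty+\tilde g)\|_\cS\lesssim\varrho\|g-\tilde g\|_\cD+\big(\|g\|_\cD+\|\tilde g\|_\cD\big)\|g-\tilde g\|_\cE,\]
and therefore
\begin{equation}\label{lip}
\|\cN(f_\infty+g)-\cN(f_\infty+\tilde g)\|_{L^2(I;\cS)}\lesssim\varrho\,\normmm{g-\tilde g}_I .
\end{equation}

For $g\in C([0,\infty);\cE)$ with $\normmm g\le\varrho$, let $\Psi(g)$ be the solution of
\[(\pt_t+v\cdot\nabla_x-L)\Psi(g)=\cN(f_\infty+g)-\cN(f_\infty),\qquad\Psi(g)|_{t=0}=f_0-f_\infty .\]
Proposition \ref{prop-lin} applies, since $\P\cN=0$. It gives $\normmm{\Psi(0)}\le C_1\|f_0\|_\cE$ for some $C_1\ge1$. Fix $\varrho$ so small that \eqref{lip} and Proposition \ref{prop-lin} make $\Psi$ Lipschitz with constant $\frac12$, and put $\delta_0=\varrho/(4C_1)$. Then $\Psi$ is a contraction of the closed ball of radius $\varrho$. Its fixed point satisfies $\normmm g\le2C_1\|f_0\|_\cE\le\varrho/2$. Thus $f=f_\infty+g$ is a global strong solution of \eqref{pert}, and \eqref{mainbound} holds.

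\subsection*{Step 2) Uniqueness.}

Suppose that $\tilde f\ne f$ is another strong solution with the same data, and let $[0,t_0]$ be the largest interval on which they agree. Since $\|\tilde f(t_0)-f_\infty\|_\cE\le\varrho/2$, we have $\normmm{\tilde f-f_\infty}_I\le\varrho$ on some $I=[t_0,t_1]$ with $t_1>t_0$. The difference $f-\tilde f$ vanishes at $t_0$ and solves the linear equation with source $\cN(f)-\cN(\tilde f)$. Extend this source by zero after $t_1$. Proposition \ref{prop-lin} and \eqref{lip} give $\normmm{f-\tilde f}_I\le\frac12\normmm{f-\tilde f}_I$. So $f=\tilde f$ on $I$, a contradiction.

\subsection*{Step 3) Nonnegativity.}

Let $h=F/\sqrt\mu=\sqrt\mu+f$. Since $Xh=Xf$, equation \eqref{pert} reads
\[\pt_th+v\cdot\nabla_xh=\Div\big((\nu+a_f)Xh-b_fh\big).\]
By \eqref{mainbound} and \eqref{sup}, each of the three terms lies in $L^\infty_tL^2$. Testing against $h_-=\min(h,0)$ gives
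\[\frac12\frac{\mathrm d}{\mathrm dt}\|h_-\|^2=-\iiint\Big((\nu+a_f)|Xh_-|^2-b_fh_-Xh_-\Big)\dd\om\dd v\dd x .\]
Let $Y=\iiint\inn u^{-4}|Xh_-|^2$. As $Xh_-=\om\cdot(\nabla_v+v)h_-$, Lemma \ref{lem-sphere}(ii) gives $\iiint\nu|Xh_-|^2\ge cY$. By \eqref{sup}, the other two terms are at most $C\delta_0(Y+\|h_-\|^2)$ in absolute value. After decreasing $\delta_0$ if necessary, we have $\frac{\mathrm d}{\mathrm dt}\|h_-\|^2\lesssim\|h_-\|^2$. Since $h_-(0)=0$, it follows that $F\ge0$. Theorem \ref{thm1} is proved. \qed

\begin{remark}
Uniqueness also holds among solutions $\tilde f\in L^\infty(0,T;\cE)\cap L^2(0,T;\cD)$ that are only weakly continuous in time. Indeed, $\sup|z_g|\lesssim\|\inn v^d\sqrt\mu\,g\|_{H^{N-1}_{x,v}}$, so $g\mapsto z_g$ is compact from $\cE$ to $L^\infty$. Hence in Step 2 we have $|z_{\tilde f}|\le\epsilon_0$ for a short time after $t_0$. On that interval, Propositions \ref{prop-N} and \ref{prop-lin} show that $\tilde f$ is continuous in $\cE$, and Step 2 applies.
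\end{remark}

\section{Proof of Theorem \ref{thm2}}\label{sec-thm2}

We propagate the weight and then separate small from large velocities, as in \cite{Caflisch,SG}. Let $W(r)=r^l$ or $W(r)=e^{Kr^\theta}$, and put $w=W(\inn v)^{1/2}\ge1$. This weight is admissible, and we may assume that $wf_0\in L^2$.

\subsection*{Step 1) Propagation of the weight.}

By \eqref{div}, \eqref{sup}, \eqref{Dnorm} and \eqref{radon},
\begin{equation}\label{small}
\|w\,\cN_f[g]\|_{D'}\lesssim\|f_0\|_\cE\,\|wg\|_D,
\end{equation}
and the same holds with $1$ in place of $w$. For small data, \eqref{basic} with $S=\cN_f[f]$ therefore gives
\begin{equation}\label{discrete}
\int_{I_n}\|f\|_D^2\dd t\lesssim y_n-y_{n+1},\qquad\text{where }I_n=[2n,2n+2],\quad y_n=\|f(2n)\|^2 .
\end{equation}
Also by \eqref{small}, Lemma \ref{lem-L2} applies to $\cL=L+\cN_f$ and $S=0$, with either of the weights $w$ and $1$. By uniqueness for the weight $1$, the solution it provides for the weight $w$ is $f$. Now \eqref{weighted} and the sum of \eqref{discrete} over $n$ give $\sup_t\|wf(t)\|\lesssim\|wf_0\|$.

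\subsection*{Step 2) Time decay.}

Let $\Lambda\ge1$. Splitting at $\inn v=\Lambda$, we have $\|f\|^2\le\Lambda\|f\|_D^2+W(\Lambda)^{-1}\|wf\|^2$. Moreover, $\big|\frac{\mathrm d}{\mathrm dt}\|f\|^2\big|\lesssim\|f\|_D^2$ by \eqref{identity}. Hence \eqref{discrete} gives $\sup_{I_n}\|f\|^2\lesssim y_n$ and, with $C\ge1$,
\[y_n\le C\Lambda(y_n-y_{n+1})+b,\qquad b=CW(\Lambda)^{-1}\|wf_0\|^2 .\]
This says that $y_{n+1}-b\le(1-\frac1{C\Lambda})(y_n-b)$. By iteration,
\[\|f(t)\|^2\lesssim\big(e^{-ct/\Lambda}+W(\Lambda)^{-1}\big)\|wf_0\|^2\qquad\text{for all }t\ge0,\ \Lambda\ge1 .\]
Taking $\Lambda=\inn t^\delta$ proves the first assertion, and taking $\Lambda=\inn t^{1/(\theta+1)}$ proves the second. \qed

\begin{thebibliography}{99}

\bibitem{Balescu} R. Balescu, Irreversible processes in ionized gases, \emph{Phys. Fluids} 3 (1960), 52--63.

\bibitem{Brezis} H. Brezis, \emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}, Springer, 2011.

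\bibitem{Caflisch} R. E. Caflisch, The Boltzmann equation with a soft potential. I, \emph{Comm. Math. Phys.} 74 (1980), 71--95.

\bibitem{CM} K. Carrapatoso and S. Mischler, Landau equation for very soft and Coulomb potentials near Maxwellians, \emph{Ann. PDE} 3 (2017).

\bibitem{CGMT} J. A. Carrillo, T. S. Gutleb, A. Medaglia and Y. Tang, A particle method for the space homogeneous Lenard-Balescu equation, arXiv:2611.30808.

\bibitem{Degond} P. Degond, Global existence of smooth solutions for the Vlasov-Fokker-Planck equation in 1 and 2 space dimensions, \emph{Ann. Sci. \'Ecole Norm. Sup.} 19 (1986), 519--542.

\bibitem{DL} P. Degond and M. Lemou, Dispersion relations for the linearized Fokker-Planck equation, \emph{Arch. Ration. Mech. Anal.} 138 (1997), 137--167.

\bibitem{DHHM} H. Dietert, F. H\'erau, H. Hutridurga and C. Mouhot, Trajectorial hypocoercivity and application to control theory, arXiv:2210.13893.

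\bibitem{DW} M. Duerinckx and R. Winter, Well-posedness of the Lenard-Balescu equation with smooth interactions, \emph{Arch. Ration. Mech. Anal.} 247 (2023); arXiv:2111.13320.

\bibitem{Guo} Y. Guo, The Landau equation in a periodic box, \emph{Comm. Math. Phys.} 231 (2002), 391--434.

\bibitem{JN} J. Jung and T. T. Nguyen, Regular Lenard-Balescu equations in a periodic box, arXiv:2605.27802.

\bibitem{Lenard} A. Lenard, On Bogoliubov's kinetic equation for a spatially homogeneous plasma, \emph{Ann. Physics} 10 (1960), 390--400.

\bibitem{LM} J.-L. Lions and E. Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol. I, Springer, 1972.

\bibitem{Penrose} O. Penrose, Electrostatic instabilities of a uniform non-Maxwellian plasma, \emph{Phys. Fluids} 3 (1960), 258--265.

\bibitem{Strain} R. M. Strain, On the linearized Balescu-Lenard equation, \emph{Comm. Partial Differential Equations} 32 (2007), 1551--1586.

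\bibitem{SG} R. M. Strain and Y. Guo, Exponential decay for soft potentials near Maxwellian, \emph{Arch. Ration. Mech. Anal.} 187 (2008), 287--339.

\end{thebibliography}

\end{document}
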